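\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CN}{\mathcal{CN}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the Secrecy Capacity of Fading Channels:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit secure communication over an ergodic block fading channel. Gopala, Lai and El Gamal found its secrecy capacity for long coherence intervals, both when the transmitter has full channel state information (CSI) and when it knows only the gain of the legitimate receiver. We give one short proof of both results. The code is defined by a single formula, and its analysis rests on one estimate for a random constellation. No coding theorem is quoted, and there is no quantization of the fading, typicality, list decoding or privacy amplification. The same proof applies to an arbitrary fading law, gives strong secrecy, and shows that a coherence interval of $n_1$ symbols costs at most $3/\sqrt{n_1}$ nats per symbol.
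\end{abstract}

\section{Introduction}

Shannon \cite{Shan} measured the secrecy of a cipher by the information that the eavesdropper's observation carries about the message. Wyner \cite{Wyner} showed that channel noise can take the place of a secret key, and Csisz\'ar and K\"orner \cite{CK} removed his assumption that the eavesdropper's channel is degraded. On the Gaussian channel, solved in \cite{LH}, secret communication is possible only if the legitimate receiver has the higher signal-to-noise ratio (SNR).

Gopala, Lai and El Gamal \cite{GLE} showed that under slow fading the transmitter can exploit every coherence interval in which the legitimate receiver is the stronger one, even without knowing which intervals these are. Their paper has two achievability proofs. For full CSI, a case also solved in \cite{LPS}, they quantize both gains and multiplex Gaussian wiretap codes. For main channel CSI, they bin binary strings, cut the chosen string into pieces whose lengths follow the fading, and protect each piece with its own channel code. The equivocation is then bounded with the help of a typical-set list decoder. Their converse quotes the Gaussian wiretap bound and extracts a convergent subsequence of power policies. A textbook account is in \cite[Ch.~5]{BB}, and related schemes for limited feedback are in \cite{RKA,Bas}. Gungor et al.\ \cite{Gungor} generate secret key at the same rate by privacy amplification. Bloch and Laneman \cite{BL} obtain strong secrecy with full CSI from channel resolvability.

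In this paper we keep the central idea of \cite{GLE}: within one interval, use no more signals than the main channel can distinguish, so that even a strong eavesdropper learns no more than the destination. The simplification is that these signals are treated as a constellation and are \textbf{never decoded} on their own. A codeword is a list of numbers in $(0,1]$, one per interval. Once the gain is revealed, the current number is rounded to an index into a constellation of the right size. Such a code is causal and has a fixed length and rate, so no bits have to be scheduled and no fading states have to be grouped. Reliability and secrecy follow from the same likelihood identity, and one estimate, valid at every SNR, serves both receivers. Since the kind of CSI plays no role, the two theorems of \cite{GLE} are proved together.

The individual tools are known, and we prove each in the form needed. Placing a wiretap code on top of per-interval codebooks goes back to \cite{GLE}. Codeword letters that become inputs only after the state is seen are Shannon strategies \cite{Shan58}; see also \cite{CS}. Our error bound is the usual random coding bound \cite{Gal}. Our leakage bound is the resolvability bound of Hayashi \cite{Hay}, derived as in Hou and Kramer \cite{HK}. Averaging out competing codewords by Jensen's inequality is also the method of \cite{YAG}, and the limiting form of Lemma~\ref{lem} is a familiar property of good Gaussian codes (see \cite{Bus}). The converse conditions on the eavesdropper's output, as in \cite{GLE}, and uses a standard linear estimation bound (see \cite{KTW}). Our contribution is the way these tools are combined, and the finite-$n_1$ statement that results.

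\section{System Model}

Logarithms are natural. Transmission lasts for $m$ coherence intervals of $n_1$ symbols each, and $n=mn_1$. As in \cite{GLE}, reception is coherent, so the phases can be removed and only the power gains matter. In interval $i$ the source sends $X_i\in\mathbb{C}^{n_1}$, and the destination and the eavesdropper observe
\[
Y_i=\sqrt{h_M(i)}\,X_i+N_{M,i},\qquad Z_i=\sqrt{h_E(i)}\,X_i+N_{E,i}.
\]
The noise vectors are independent $\CN(0,I)$. The states $\h_i=(h_M(i),h_E(i))$ are i.i.d.\ copies of a pair $\h=(h_M,h_E)$ and are independent of the noise. In \cite{GLE} the two gains are independent and have bounded continuous densities. We allow any joint law on $[0,\infty)^2$.

The transmitter CSI is $S_i=\h_i$ (full CSI) or $S_i=h_M(i)$ (main channel CSI). In both cases $S_i$ determines $h_M(i)$. A code of rate $R$ carries a message $W$, independent of the channel and uniform on a set $\cW$ of size $\lceil e^{nR}\rceil$. The input $X_i$ is a function of $W$, $S_1,\dots,S_i$ and private randomness, and must satisfy $\frac1n\sum_i\E\|X_i\|^2\le\bar P$ for a given $\bar P>0$. The destination estimates $W$ from $(Y^m,S^m)$ with error probability $P_e$. The eavesdropper knows the code and all the gains, so the leakage is
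\[
I_E=I(W;Z^m\mid \h^m)=\log|\cW|-H(W\mid Z^m,\h^m).
\]
The rate $R$ is achievable if there are codes with $P_e\to0$ and $I_E/n\to0$ as $m\to\infty$. This is the equivocation requirement of \cite{GLE}. Let $C_s(n_1)$ be the supremum of the achievable rates. The secrecy capacity for long coherence intervals is $C_s=\lim_{n_1\to\infty}C_s(n_1)$.

With $[x]^+=\max\{x,0\}$ and $d=[h_M-h_E]^+$, define
\begin{equation}\label{r}
r(\h,p)=\big[\log(1+h_Mp)-\log(1+h_Ep)\big]^+=\log\Big(1+\frac{d\,p}{1+h_Ep}\Big).
\end{equation}
The second form shows that $r$ is continuous, nondecreasing and concave in $p\ge0$. A power policy is a measurable function $P(S)\ge0$ with $\E P(S)\le\bar P$.

\section{Full CSI at the Transmitter}

We begin with the case $S=(h_M,h_E)$. The following statement contains Theorem~1 of \cite{GLE}.

\begin{theorem}\label{thm1}
With full CSI, the secrecy capacity $C_s$ equals
\[
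C_s^{(F)}=\max_{\E P(h_M,h_E)\le\bar P}\ \E\big[\log(1+h_MP(h_M,h_E))-\log(1+h_EP(h_M,h_E))\big]^+ .
\]
More precisely, $C_s^{(F)}-3/\sqrt{n_1}\le C_s(n_1)\le C_s^{(F)}$ for every $n_1\ge1$. At rates below the lower bound, $P_e$ and the unnormalized leakage $I_E$ can be made exponentially small in $m$.
\end{theorem}

Here and below, the positive part is taken inside the expectation. The Appendix proves this theorem together with the next one. The scheme uses its knowledge of $h_E$ only to set the power.

\section{Only Main Channel CSI at the Transmitter}

\subsection{Secrecy Capacity}

We now take $S=h_M$. The following statement contains Theorem~2 of \cite{GLE}, the main result of that paper.

\begin{theorem}\label{thm2}
With main channel CSI only, the secrecy capacity $C_s$ equals
\[
C_s^{(M)}=\max_{\E P(h_M)\le\bar P}\ \E\big[\log(1+h_MP(h_M))-\log(1+h_EP(h_M))\big]^+ .
\]
More precisely, $C_s^{(M)}-3/\sqrt{n_1}\le C_s(n_1)\le C_s^{(M)}$ for every $n_1\ge1$. At rates below the lower bound, $P_e$ and $I_E$ can be made exponentially small in $m$.
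\end{theorem}

\begin{proof}
The bounds are proved in the Appendix, and Section~\ref{opt} shows that the maximum is attained. The idea is as follows. At SNR $\rho$, a random constellation of $L$ points in $\mathbb{C}^{n_1}$ conveys $\min\{\log L,\,n_1\log(1+\rho)\}$ nats, up to $O(\sqrt{n_1})$. Write $c_M=\log(1+h_MP)$ and $c_E=\log(1+h_EP)$, and take $L\approx e^{n_1c_M}$. The destination then collects $c_M$ nats per symbol and the eavesdropper collects $\min\{c_M,c_E\}$. One random code across all the intervals turns the mean difference $\E[c_M-c_E]^+$ into secrecy rate.
\end{proof}

\subsection{Optimal Power Allocation}\label{opt}

We check that the Lagrangian policy of \cite{GLE} attains the maximum in both theorems. The Appendix does not depend on this. If $d=0$ almost surely, every policy is optimal, so assume otherwise. The concave function $p\mapsto\E[r(\h,p)\mid S=s]$ has derivative
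\[
\psi(s,p)=\E\Big[\frac{d}{(1+h_Mp)(1+h_Ep)}\,\Big|\,S=s\Big]\le\min\{h_M,1/p\}.
\]
For each $s$, either $\psi(s,\cdot)$ vanishes identically, or it is continuous and decreases strictly to zero. The second case has positive probability. For $\lambda>0$ let $P_\lambda(s)$ be the least $p\ge0$ with $\psi(s,p)\le\lambda$. It is at most $1/\lambda$ and is continuous in $\lambda$, and in the second case it increases to infinity as $\lambda\downarrow0$. Hence $\E P_\lambda(S)=\bar P$ for some $\lambda$. By concavity, $P_\lambda(s)$ maximizes $\E[r(\h,p)\mid S=s]-\lambda p$. Averaging over $S$ gives $\E r(\h,P(S))\le\E r(\h,P_\lambda(S))$ for every policy $P$.

\section{Conclusions}

Both secrecy capacity formulas of \cite{GLE} follow from one random code and one converse. The rate adaptation that \cite{GLE} identified as essential enters only through the size of the constellation. Long coherence intervals are needed only to make the $O(\sqrt{n_1})$ term in Lemma~\ref{lem} negligible, and no interval has to be decoded by itself.

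\appendix
\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Let $S$ be either kind of CSI, and let $C$ be the supremum of $\E r(\h,P(S))$ over all power policies.

\subsection{Achievability}

We first consider a single interval. Let $\varphi$ be the $\CN(0,I)$ density on $\mathbb{C}^{n_1}$.

\begin{lemma}\label{lem}
Fix $\rho\ge0$ and an integer $L\ge1$. Let $G(1),\dots,G(L),N$ be $\CN(0,I)$ and let $J$ be uniform on $\{1,\dots,L\}$, all independent. Put
\[
O=\sqrt\rho\,G(J)+N,\qquad q(o)=\frac1L\sum_{j=1}^L\varphi\big(o-\sqrt\rho\,G(j)\big),\qquad T=\frac{\varphi(N)}{q(O)},
\]
and $\mu=\min\{\log L,\,n_1\log(1+\rho)\}$. Then $T\le L$, $\E[1/T]=1$, and
\[
\mu-\sqrt{n_1}-\log2\ \le\ \E\log T\ \le\ \mu .
\]
\end{lemma}

\begin{proof}
Keeping only the term $j=J$ of $q(O)$ gives $T\le L$. Integrating over $N$ gives $\E[1/T]=1$, since $q$ is a density. Let $\bar q$ be the $\CN(0,(1+\rho)I)$ density. Then
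\[
\frac{\bar q(O)}{\varphi(N)}=(1+\rho)^{-n_1}e^{D},\qquad D=\|N\|^2-\frac{\|O\|^2}{1+\rho}.
\]
Each of the two terms of $D$ has mean $n_1$ and variance $n_1$. So $\E D=0$ and $\E D^+=\frac12\E|D|\le\sqrt{n_1}$.

Given the $G(j)$, the density of $O$ is $q$, so $\E\log(q(O)/\bar q(O))\ge0$. Thus $\E\log T\le\E\log(\varphi(N)/\bar q(O))=n_1\log(1+\rho)$. With $T\le L$ this is the upper bound.

Given $(J,G(J),N)$, each $\varphi(O-\sqrt\rho\,G(j))$ with $j\ne J$ has mean $\bar q(O)$. Therefore
\[
\E[1/T\mid J,G(J),N]\le\frac1L+(1+\rho)^{-n_1}e^{D}\le2e^{-\mu+D^+}.
\]
Jensen's inequality now gives $\E\log(1/T)\le\log2-\mu+\sqrt{n_1}$.
\end{proof}

\paragraph{The code.}
Let $0\le R<C-3/\sqrt{n_1}$, and choose a policy with $R<\E r(\h,P(S))-3/\sqrt{n_1}$. We may assume that $\E P(S)<\bar P$ and that $h_MP(S)$ is bounded. Indeed, the policies $(1-\eta)P\,\mathbf{1}\{h_MP\le1/\eta\}$ increase to $P$ as $\eta\downarrow0$, and monotone convergence applies. Put
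\[
c_M=\log(1+h_MP(S)),\qquad c_E=\log(1+h_EP(S)),\qquad R'=\E\min\{c_M,c_E\}+\frac1{\sqrt{n_1}},
\]
and let $\cK$ be a set of size $\lceil e^{nR'}\rceil$.

For $i\le m$, $j\ge1$ and $(w,k)\in\cW\times\cK$, draw $G_i(j)\sim\CN(0,I)$ and $U_i(w,k)$ uniform on $(0,1]$, all independently. These form the codebook, which is public. To send $w$, the source privately picks a uniform $k\in\cK$ and in interval $i$ transmits
\begin{equation}\label{code}
X_i(w,k)=\sqrt{P(S_i)}\;G_i\big(\lceil L_i\,U_i(w,k)\rceil\big),\qquad L_i=\big\lceil(1+h_M(i)P(S_i))^{n_1}\big\rceil .
\end{equation}
This uses only the current CSI. The destination decodes $(w,k)$ by maximum likelihood, with ties counted as errors. Expectations below include the codebook, so by symmetry we may suppose that $(1,1)$ is sent.

Given $\h_i$, receiver $a\in\{M,E\}$ sees in interval $i$ the experiment of Lemma~\ref{lem}, with $L=L_i$ and $\rho=h_a(i)P(S_i)$. Denote the corresponding objects by $O_{a,i}$ (that is, $Y_i$ or $Z_i$), $q_{a,i}$ and $T_{a,i}$. For each $a$, the $T_{a,i}$ are bounded i.i.d.\ copies of a variable $T_a$. Since $e^{n_1c_M}\le L\le2e^{n_1c_M}$ and $r=c_M-\min\{c_M,c_E\}$, the lemma gives
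\begin{equation}\label{means}
\begin{aligned}
\E\log T_M&\ge n_1\E c_M-\sqrt{n_1}-\log2>n_1(R+R'),\\
\E\log T_E&\le n_1\E\min\{c_M,c_E\}+\log2<n_1R'.
\end{aligned}
\end{equation}

\paragraph{Reliability and secrecy.}
Define the normalized likelihoods
\[
\ell_a(w,k)=\prod_{i=1}^m\frac{\varphi\big(O_{a,i}-\sqrt{h_a(i)}\,X_i(w,k)\big)}{q_{a,i}(O_{a,i})}.
\]
Let $\cF$ consist of the gains, the noise, all the $G_i(j)$ and the $U_i(1,1)$. It determines both outputs. Given $\cF$, the constellation indices of any other codeword are uniform and independent across intervals. Hence
\begin{equation}\label{id}
\ell_a(1,1)=\prod_iT_{a,i},\qquad \E[\ell_a(w,k)\mid\cF]=1\quad\text{for }(w,k)\ne(1,1).
\end{equation}
By (\ref{id}) and Markov's inequality, a given wrong codeword has $\ell_M(w,k)\ge\ell_M(1,1)$ with conditional probability at most $1/\ell_M(1,1)$. The union bound yields
\begin{equation}\label{rel}
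\E P_e\le\E\min\Big\{1,\ \frac{|\cW||\cK|}{\prod_iT_{M,i}}\Big\}.
\end{equation}
For the eavesdropper,
\begin{equation}\label{sec}
\E I_E\overset{(a)}{\le}\E\log\Big(\frac1{|\cK|}\sum_k\ell_E(1,k)\Big)\overset{(b)}{\le}\E\log\Big(1+\frac{\prod_iT_{E,i}}{|\cK|}\Big).
\end{equation}
For (a), fix the codebook and the gains, and let $Q=\prod_iq_{E,i}$. Since relative entropy is nonnegative, $I(W;Z^m)\le\E\log[p(Z^m|W)/Q(Z^m)]$, and this ratio equals $|\cK|^{-1}\sum_k\ell_E(W,k)$. Step (b) is Jensen's inequality given $\cF$, together with (\ref{id}).

For $0<\alpha\le1$ we have $\min\{1,x\}\le x^\alpha$ and $\log(1+x)\le\alpha^{-1}\log(1+x^\alpha)\le x^\alpha/\alpha$. With $A_M=e^{n_1(R+R')}/T_M$ and $A_E=e^{-n_1R'}T_E$, the two bounds therefore give
\[
\E[P_e+I_E]\le\epsilon_m:=4\,(\E A_M^\alpha)^m+\alpha^{-1}(\E A_E^\alpha)^m .
\]
Both $A_M$ and $A_E$ have finite mean by Lemma~\ref{lem}, and negative mean logarithm by (\ref{means}). As $\alpha$ decreases from $1$ to $0$, the quantity $(A^\alpha-1)/\alpha$ decreases from $A-1$ to $\log A$. By monotone convergence we can fix $\alpha$ with $\E A_M^\alpha<1$ and $\E A_E^\alpha<1$. Then $\epsilon_m\to0$ exponentially.

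Finally, let $\Pi$ be the average power of the code. Its mean over codebooks is $\E P(S)<\bar P$, so for large $m$
\[
\E\big[\Pi/\bar P+(P_e+I_E)/\sqrt{\epsilon_m}\,\big]<1 .
\]
Some codebook thus has $\Pi<\bar P$ and $P_e+I_E<\sqrt{\epsilon_m}$. This proves achievability.

\subsection{Converse}

Assume $C<\infty$ and take any code. Let $d_i=[h_M(i)-h_E(i)]^+$, and introduce an extra output
\[
V_i=\sqrt{d_i}\,X_i+N_i'
\]
with fresh $\CN(0,I)$ noise. The combination $\sqrt{h_E(i)}\,Z_i+\sqrt{d_i}\,V_i$ is, up to scale, a unit-noise observation of $X_i$ with power gain $h_E(i)+d_i\ge h_M(i)$. So $Y_i$ can be simulated from $(Z_i,V_i,\h_i)$ by scaling and adding noise. Fano's inequality and data processing give
\begin{equation}\label{fano}
(1-P_e)\,nR-\log2\le I(W;Y^m\mid\h^m)\le I_E+I(W;V^m\mid Z^m,\h^m).
\end{equation}

Let $P_i(S_i)=\E[\|X_i\|^2\mid S_i]/n_1$. As $X_i$ is a function of $S_i$ and of variables independent of $\h_i$, also $\E[\|X_i\|^2\mid\h_i]=n_1P_i(S_i)$. Drop the index from the gains, and write $p=P_i(S_i)$ and $\beta=p\sqrt{d\,h_E}/(1+h_Ep)$. By (\ref{r}),
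\begin{equation}\label{lin}
\frac1{n_1}\E\big[\|V_i-\beta Z_i\|^2\mid\h_i\big]=\big(\sqrt d-\beta\sqrt{h_E}\big)^2p+1+\beta^2=1+\frac{d\,p}{1+h_Ep}=e^{r(\h_i,p)} .
\end{equation}
With $H$ denoting differential entropy, it follows that
\begin{align*}
I(W;V^m\mid Z^m,\h^m)&\overset{(a)}{\le}\sum_{i=1}^m\big[H(V_i\mid Z_i,\h_i)-n_1\log\pi e\big]\\
&\overset{(b)}{\le}n_1\sum_{i=1}^m\E r(\h,P_i(S))\overset{(c)}{\le}n\,\E r\Big(\h,\frac1m\sum_{i=1}^mP_i(S)\Big)\le nC .
\end{align*}
Step (a) holds because conditioning reduces entropy and $H(V^m\mid X^m,W,Z^m,\h^m)=n\log\pi e$. Step (b) is the Gaussian maximum entropy bound for $V_i-\beta Z_i$ given $\h_i$, evaluated by (\ref{lin}). Step (c) is the concavity of $r$. The last inequality holds because the power constraint makes $\frac1m\sum_iP_i$ a power policy. Substituting in (\ref{fano}), we obtain
\[
(1-P_e)R\le C+\frac{I_E+\log2}{n}
\]
for all $m$ and $n_1$. Every achievable rate is therefore at most $C$. \qed

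\paragraph{Remark.}
The order of the two limits does not matter. The converse holds for all $m$ and $n_1$. For $R<C$, fix a truncated policy as above with $R<\E r(\h,P(S))$, and fix $R'$ strictly between $\E\min\{c_M,c_E\}$ and $\E c_M-R$. For large $n_1$, Lemma~\ref{lem} shows that the means of $n_1^{-1}\log A_M$ and $n_1^{-1}\log A_E$ are below a negative constant. Their variances are bounded uniformly in $n_1$, because $T\le L$ and $\Pr(\log T<-u)\le e^{-u}$. Chebyshev's inequality in (\ref{rel}) and (\ref{sec}) then gives $\E[P_e+I_E/n]\to0$ whenever $m$ and $n_1$ both tend to infinity.

\end{document}
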